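\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{\overline\theta}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Singularities of Cohomogeneity-One Lagrangian\\ Mean Curvature Flow via Lipschitz Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
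\maketitle

\begin{abstract}
We give a short proof of Madnick and Wood's classification of finite-time singularities of almost-calibrated, cohomogeneity-one Lagrangian mean curvature flow in the zero level set of the moment map.

The $n$-th power of the profile curve is an entire Lipschitz graph, inclined at the Lagrangian angle. An area identity, the Harnack inequality in one space variable and an explicit barrier show that its slope has a limit at the singular point. The rescaled graphs therefore converge to straight lines, and these lines are the Type I and Type II models. No monotonicity formula or geometric measure theory is used.
\end{abstract}

\section{Introduction}

The programme of Thomas--Yau \cite{TY} and Joyce \cite{Joyce} seeks special Lagrangians as limits of Lagrangian mean curvature flow (LMCF), and it requires a description of the singularities met along the way. Two kinds of limit are used for this. Type I blowups show the flow at the parabolic scale, and Type II blowups show it at the scale of the curvature. One would like to know that each is unique, and that the second is asymptotic to the first.

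Madnick and Wood \cite{MW} established this for almost-calibrated flows in $\C^n$ which are cohomogeneity-one under a compact group $G\le\SU(n)$ and lie in the zero level set of the moment map $\mu$. Their result extends the $\mathrm{O}(n)$-invariant case, due to Wood \cite{Wood}. The proof reduces the flow to a profile curve by K\"ahler reduction, and obtains Type I blowups from two structure theorems of Neves \cite{Neves}. It identifies them using a curvature estimate of Lambert, a wedge lemma, a multiplicity-one lemma and a transfer of measure convergence to profile curves. Type II blowups then require a further convergence theorem from \cite{Wood} and a rigidity theorem of Harvey--Lawson \cite{HL}.

In this note we replace that chain of results by an analysis of one scalar equation. If $\gamma$ is the profile curve, then the tangent to $w=\gamma^n$ is inclined at the Lagrangian angle $\theta$. The almost-calibrated condition thus says that $w=u+if(u,t)$ is a Lipschitz graph, and the flow becomes
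\begin{equation}\label{eq-intro}
f_t=n^2\,(u^2+f^2)^{1-\frac1n}\,(\arctan f_u)_u .
\end{equation}
This equation degenerates only at $w=0$, and its static solutions are straight lines.

The $n$-th power map is a familiar device. The special Lagrangians $\im\gamma^n=\text{const}$ go back to \cite{HL}, and a related planar reduction appears in \cite{TY}. The work closest to our point of view is that of Lotay and Oliveira \cite{LO} on circle-invariant surfaces. Their planar flow includes the case $n=2$ of \eqref{eq-intro}, and they prove convergence to a Lawlor neck along all times by a blowup analysis which draws on the classification of ancient solutions in \cite{LLS}. The area identity used below is also known: versions of it serve in \cite{Neves,LO} to force singularities. Here it serves to compare the angles on the two sides of the neck. For results on neck pinches without symmetry see \cite{LSS,LS}, and for cohomogeneity-one singularities with precise blowup rates see \cite{SS}.

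\subsection*{Overview of Results}

The models are described by the plane curves
\begin{align*}
c_{k,\bt}(r)&:=r\,e^{i(\bt+k\pi)/n}, && r>0,\\
l_{B,\bt}(\alpha)&:=\frac{B}{\sqrt[n]{\cos n\alpha}}\;e^{i\left(\alpha+\frac{\bt}{n}+\frac{\pi}{2n}\right)}, && |\alpha|<\tfrac{\pi}{2n}.
\end{align*}
The $n$-th power map takes $c_{0,\bt}\cup c_{1,\bt}$ to the punctured line $\im(e^{-i\bt}w)=0$, and takes $l_{B,\bt}$ to the parallel line $\im(e^{-i\bt}w)=B^n$. A unit vector $z\in\C^n$ identifies $\C$ with the complex line $P_z=\C z$. We prove the following, which is \cite[Thm.~1.2]{MW}.

\begin{theorem}[Classification of Singularities]\label{thm-main}
Suppose that $G\le\SU(n)$ is compact and connected, and that $L_t\subset\mu^{-1}(0)$, $t\in(0,T)$, is a connected, almost-calibrated, cohomogeneity-one LMCF with a singular point $(X,T)$. Then $X=0$, and there are a unit vector $z$ and numbers $\bt\in\R$, $B>0$ with the following properties.
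\begin{itemize}
\item Each Type I blowup is the $G$-orbit of $c_{0,\bt}\cup c_{1,\bt}\subset P_z$, with each ray counted once.
\item The singularity is Type II, and each Type II blowup is a translate of the $G$-orbit of $l_{B,\bt}\subset P_z$.
\end{itemize}
Both models are special Lagrangian of angle $\bt$, and the first is the asymptotic cone of the second.
\end{theorem}

The statement in \cite{MW} contains an additional integer $k$, which equals $1$ for our choice of $z$. The translation in the second item comes from the centring of Type II rescalings, as in \cite[Thm.~6.9]{MW}. We need no hypothesis on the initial mean curvature or on area ratios.

Section \ref{sec-reduction} derives \eqref{eq-intro}, and Section \ref{sec-sing} proves Theorem \ref{thm-main}. The main step is Theorem \ref{thm-angle}, which says that \emph{the Lagrangian angle has a limit at the singular point}. Its proof is an oscillation argument of the usual kind in parabolic regularity theory, and runs as follows. Little area is swept out near the neck, so at some time the angles on its two sides nearly agree. Both are then well below the upper limit of $\theta$, or both are well above the lower limit. The Harnack inequality makes this gap persist, and a barrier carries it into the neck, which is absurd. Section \ref{sec-ex} discusses when the two cones in the Type I blowup are distinct.

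\medskip
\noindent\textbf{Conventions.}
\begin{enumerate}
\item A flow is a smooth family of Lagrangian immersions $F_t\colon\hat L\to\C^n$ of a connected manifold, with $(\partial_tF)^\perp=\vec H$, and $L_t$ is the image of $F_t$. Each $F_t$ is complete, as is implicit in \cite{MW}.
\item Cohomogeneity-one means that each $L_t$ is a union of $(n-1)$-dimensional $G$-orbits.
\item Almost-calibrated means that $|\theta-\theta_0|\le\frac\pi2-\varepsilon$ along the flow, for constants $\theta_0$ and $\varepsilon>0$. We put $\Lambda:=1/\sin\varepsilon$.
\item We take $n\ge2$. For $n=1$ the flow is curve shortening of an entire Lipschitz graph, which has no singularities by Theorem \ref{thm-interior}.
\end{enumerate}

\section{Preliminaries}

\subsection{Lagrangian Mean Curvature Flow}

Equip $\C^n$ with its real inner product $\langle\cdot,\cdot\rangle$ and the forms $\omega=\langle i\,\cdot,\cdot\rangle$ and $\Omega=dz_1\wedge\dots\wedge dz_n$. The angle of an oriented Lagrangian is defined by $\Omega|_L=e^{i\theta}\mathrm{vol}_L$, and it satisfies $\vec H=i\nabla\theta$. Writing $\g$ for the Lie algebra of $G$, we have
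\[
\mu^{-1}(0)=\{x\in\C^n:\langle iYx,x\rangle=0\ \text{ for all }Y\in\g\}.
\]

The point $(X,T)$ is \emph{singular} if the second fundamental form $A$ is unbounded along some sequence $x_j\in L_{t_j}$ with $(x_j,t_j)\to(X,T)$. A \emph{Type I blowup} is a limit, as Radon measures, of the flows $\lambda_j(L_{T+\lambda_j^{-2}\tau}-X)$, $\tau<0$, where $\lambda_j\to\infty$.

The singularity is \emph{Type II} if $(T-t)\sup_{L_t}|A|^2$ is unbounded as $t\to T$. A \emph{Type II blowup} is a smooth limit of flows $A_j(L_{t_j+A_j^{-2}\tau}-x_j)$, where $t_j\to T$ and $|A|$ attains its maximum $A_j$ over $L_{t_j}$ at $x_j$. The customary choice, which is used in \cite{MW}, maximises $|A|^2(T-\frac1j-t)$ over space and time. It is a special case of this definition.

\subsection{Parabolic Equations in One Space Variable}

Besides the maximum principle, we use two classical facts.

\begin{theorem}[Harnack Inequality \cite{Moser}]\label{thm-harnack}
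Let $I$ be an open interval, $u_0\in I$, and $t_0<t_1<t_2<t_3<t_4$. If $p\ge0$ is a smooth solution of $p_t=(b\,p_u)_u$ on $I\times(t_0,t_4)$ and $M^{-1}\le b\le M$, then
\[
\sup_{[t_1,t_2]}p(u_0,\cdot)\le C\inf_{[t_3,t_4)}p(u_0,\cdot),
\]
where $C$ depends only on $M$, $I$, $u_0$ and the $t_i$.
\end{theorem}

\begin{theorem}[Interior Estimates \cite{LSU}]\label{thm-interior}
Let $f$ be a smooth solution of $f_t=b(u,f)(\arctan f_u)_u$ on $[-1,1]\times[-1,0]$ with $|f_u|\le M$. Suppose that at the points $(u,f(u,t))$ we have $b\ge M^{-1}$ and $|D^kb|\le M_k$ for all $k\ge0$. Then each derivative of $f$ of positive order is bounded at $(0,0)$ in terms of its order, $M$ and the $M_k$.
\end{theorem}

The second statement is the H\"older estimate for the divergence-form equation satisfied by $f_u$, followed by the Schauder estimates.

\section{Reduction to a Lipschitz Graph}\label{sec-reduction}

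Let $L_t\subset\mu^{-1}(0)$ be a connected, almost-calibrated, cohomogeneity-one flow. Multiplication by $e^{-i\theta_0/n}$ commutes with $G$ and subtracts $\theta_0$ from the angle. It also takes the models with parameter $\bt$ to those with parameter $\bt-\theta_0$. We may therefore assume that $\theta_0=0$, so that $\cos\theta\ge\Lambda^{-1}$. Throughout, $w^{1/n}$ denotes the branch with $-\frac\pi2<\arg w<\frac{3\pi}2$, and
\[
a(w):=n^2|w|^{2-\frac2n}.
\]

\begin{proposition}[The Profile Graph]\label{prop-graph}
There are a $G$-orbit $N=G\cdot z$ in the unit sphere and a smooth function $f\colon\R\times(0,T)\to\R$ with $f(0,t)>0$ such that, setting $w:=u+if(u,t)$ and $\gamma:=w^{1/n}$, the map
\[
\R\times N\to\C^n,\qquad (u,\sigma)\mapsto\gamma(u,t)\,\sigma
\]
is an immersion which parametrises $L_t$. Its volume element is $du\,d\sigma/(n\cos\theta)$, and
\begin{equation}\label{eq-flow}
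f_u=\tan\theta,\qquad f_t=a(w)\,\theta_u .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: We write $F=\zeta\sigma$, with $\zeta$ a scalar and $\sigma$ in a fixed orbit.}
Let $x=F_t(q)$, which is nonzero because $n\ge2$. Since $\mu(x)=0$ and $\g$ consists of skew maps, $\g x\perp\C x$. Differentiating $\langle iYF,F\rangle=0$ shows that all first derivatives of $F$, in space and in time, are orthogonal to $i\g x$. As $L_t$ is Lagrangian, $\g x$ is therefore tangent to $L_t$, and so is isotropic. Counting dimensions gives an orthogonal splitting
\[
\C^n=\C x\oplus\g x\oplus i\g x .
\]
Hence $dF=\beta F+\eta$ on $\hat L\times(0,T)$, where $\beta$ is a complex $1$-form and $\eta$ takes values in $\g F$. The form $\beta$ is closed: its real part is $d\log|F|$, and $\im\beta=\omega(F,dF)/|F|^2$ satisfies
\[
d(\im\beta)(V,W)=2|F|^{-2}\,\omega(\eta(V),\eta(W))=0 .
\]
After replacing $\hat L$ by its universal cover, we may write $\beta=d\zeta/\zeta$ with $|\zeta|=|F|$. Then $\sigma:=F/\zeta$ satisfies $d\sigma\in\g\sigma$. Smooth $G$-invariant functions are thus constant along $\sigma$. They separate orbits, so $\sigma$ takes values in a single orbit $N$.

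The group $G\le\SU(n)$ acts transitively on the Lagrangian planes $\R\sigma\oplus\g\sigma$, $\sigma\in N$, so they have the same angle modulo $\pi$. By moving a unit constant from $\sigma$ to $\zeta$, we arrange that
\begin{equation}\label{eq-phase}
\R\sigma\oplus\g\sigma\ \text{ has angle }0\text{ modulo }\pi\ \text{ for all }\sigma\in N.
\end{equation}

\emph{Step 2: The image of $w:=\zeta^n$ is an entire graph.}
Fix $t$. The form $d\zeta$ vanishes on the orbit directions. If $\partial_s$ is a unit tangent vector orthogonal to them, then $F_s=\zeta_s\sigma$, so the tangent space of $L_t$ is $\R\zeta_s\sigma\oplus\zeta\,\g\sigma$. By \eqref{eq-phase}, $\theta\equiv\arg(\zeta^{n-1}\zeta_s)$ modulo $\pi$. For one choice of the sign of $\partial_s$, therefore,
\begin{equation}\label{eq-ws}
w_s=n|\zeta|^{n-1}e^{i\theta}=\sqrt a\,e^{i\theta}.
\end{equation}
It follows that $u:=\re w$ has no critical points, and that $\ker du=\ker dw$. Along an integral curve of $\nabla u/|\nabla u|^2$ we have
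\[
\frac{ds}{du}=\frac1{\sqrt a\cos\theta}\le\Lambda|u|^{\frac1n-1},
\]
and the right side is locally integrable. Since $\hat L$ is complete, so is this vector field. Thus $\hat L\cong\R\times\{u=0\}$, the level sets of $u$ are connected, and $w$ is constant on each of them. So $\im w=f(u,t)$ for a function $f$ on $\R\times(0,T)$. It is smooth because $(u,t)$ is a submersion, and $f_u=\tan\theta$ by \eqref{eq-ws}.

Since $w\ne0$, the function $f(0,t)$ has constant sign. Moving a $2n$-th root of unity from $\sigma$ to $\zeta$ preserves \eqref{eq-phase}, and allows us to assume that $f(0,t)>0$ and $\zeta=\gamma$. The map $(u,\sigma)\colon\hat L\to\R\times N$ is a local diffeomorphism. Its first component is onto and $L_t$ is $G$-invariant, so $L_t=\gamma(\R,t)\cdot N$. The volume element is $|\gamma|^{n-1}ds\,d\sigma=du\,d\sigma/(n\cos\theta)$.

\emph{Step 3: The evolution equation.}
We have $F_t$-velocity $\partial_tF=\zeta_t\sigma+\zeta\sigma_t$, in which the last term is tangential, and $\vec H=\theta_s\,i\zeta_s\sigma$. So the profile curve has normal speed $\theta_s$. The $n$-th power map is conformal with factor $\sqrt a$, and $\partial_s=\sqrt a\cos\theta\,\partial_u$. The normal speed of the graph is therefore
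\[
f_t\cos\theta=\sqrt a\,\theta_s=a\cos\theta\,\theta_u .\qedhere
\]
\end{proof}

We always compute volumes in this parametrisation (see Section \ref{sec-ex}). Note that $|w_u|\le\Lambda$, and that the point $x=\gamma\sigma$ satisfies $|x|^n=|w|\ge|u|$. The rescaled flow $\lambda L_{\lambda^{-2}t}$ corresponds to
\begin{equation}\label{eq-scaling}
f^\lambda(u,t):=\lambda^nf(\lambda^{-n}u,\lambda^{-2}t),
\end{equation}
which again solves \eqref{eq-flow}, with the same bound on the slope.

\section{Analysis of Singularities}\label{sec-sing}

We now prove Theorem \ref{thm-main} by studying the function $f$ of Proposition \ref{prop-graph}. Constants $C$ depend only on $n$, $\varepsilon$ and $N$, unless we say otherwise. We measure the size of the neck by
\[
\rho(t):=f(0,t)^{1/n}.
\]

\subsection{Curvature Estimates}

Divide the second equation of \eqref{eq-flow} by $a$, and integrate in $t$ and $u$. This gives the \emph{area identity}
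\begin{equation}\label{eq-area}
\int_{u_1}^{u_2}\!\int_{f(u,t_1)}^{f(u,t_2)}\frac{dv\,du}{a(u+iv)}=\int_{t_1}^{t_2}\big(\theta(u_2,t)-\theta(u_1,t)\big)\,dt .
\end{equation}
The left side is the signed area swept out by an arc of the profile curve. Our first use of the identity is to limit how far the graph can move.

\begin{lemma}[Displacement Lemma]\label{lem-move}
Let $w_0:=w(u_0,t_1)$ and $d:=|f(u_0,t_2)-f(u_0,t_1)|$. Then
\begin{equation}\label{eq-move}
d^2\le C\,(|w_0|+d)^{2-\frac2n}\,|t_2-t_1|\,\osc\theta,
\end{equation}
where the oscillation is taken over $|u-u_0|\le d$ and $t$ between $t_1$ and $t_2$. In particular, taking $u_0=0$,
\begin{equation}\label{eq-rho}
|\rho(t_2)-\rho(t_1)|^2\le C\,|t_2-t_1|\,\osc\theta .
\end{equation}
\end{lemma}

\begin{proof}
Over the interval $|u-u_0|\le d/(4\Lambda)$, one of the two graphs lies at least $d/2$ above the other. The region between them has Euclidean area at least $d^2/(4\Lambda)$, and it lies in the disc $|w|\le|w_0|+2d$. Applying \eqref{eq-area} on this interval gives \eqref{eq-move}.

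For \eqref{eq-rho}, label the times so that $\rho(t_1)\ge\rho(t_2)$. Then use
\[
|w_0|=\rho(t_1)^n\ge d\ge\rho(t_1)^{n-1}\big(\rho(t_1)-\rho(t_2)\big).\qedhere
\]
\end{proof}

\begin{theorem}[Curvature Estimates]\label{thm-curv}
At each point $x\in L_t$,
\begin{equation}\label{eq-curv}
|A|\le C\Big(\frac1{|x|}+\frac1{\sqrt t}\Big).
\end{equation}
Moreover, wherever $|w|=1$ and $t\ge1$, each derivative of $f$ is bounded in terms of its order, $n$ and $\varepsilon$.
\end{theorem}

\begin{proof}
By scaling, it suffices to consider a point $w_0=w(u_0,t_0)$ with $|w_0|=1$. Let $\delta:=c\min(1,\sqrt{t_0})$, where $c=c(n,\varepsilon)$ is small. For $t_0-\delta^2\le t\le t_0$, inequality \eqref{eq-move} bounds the displacement $d$ at $u_0$ by $C(1+d)\delta$, and hence by $C\delta$. With the Lipschitz bound, this gives $|w-w_0|\le\frac12$ at these times for $|u-u_0|\le\delta$.

Theorem \ref{thm-interior} therefore applies to $\delta^{-1}f(u_0+\delta u,\,t_0+\delta^2t)$, with uniform constants. This proves the second assertion, and it gives $|f_{uu}(u_0,t_0)|\le C/\delta$. At that point we now have $|\gamma|=1$, $C^{-1}\le|\gamma_u|\le C$ and $|\gamma_{uu}|\le C/\delta$. As $N$ is a fixed compact manifold, $|A|\le C/\delta$.
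\end{proof}

\begin{corollary}[Location of Singularities]\label{cor-location}
If $(X,T)$ is singular, then $X=0$, $\rho(t)\to0$ as $t\to T$, and
\begin{equation}\label{eq-height}
|f(u,t)|\le\Lambda|u|+C(T-t)^{n/2}.
\end{equation}
\end{corollary}

\begin{proof}
Estimate \eqref{eq-curv} forces $X=0$, so $w(u_j,t_j)\to0$ for some $u_j$ and $t_j\to T$. Since $f(0,t)\le(1+\Lambda)|w(u,t)|$ for every $u$, we have $\rho(t_j)\to0$. Now \eqref{eq-rho}, with $\osc\theta\le\pi$, gives $\rho(t)^2\le C(T-t)$. The Lipschitz bound then gives \eqref{eq-height}.
\end{proof}

For the rest of the section we assume that $(0,T)$ is a singular point.

\subsection{Convergence of the Lagrangian Angle}

Differentiating \eqref{eq-flow} in $u$ gives an equation which we shall use in two forms:
\begin{equation}\label{eq-heat}
(f_u)_t=\big(a\cos^2\theta\,(f_u)_u\big)_u,\qquad\qquad
\cL\theta=0,\quad\text{where }\ \cL:=\partial_t-\cos^2\theta\;\partial_u(a\,\partial_u).
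\end{equation}
Here $a$ is evaluated along $w(u,t)$. These equations degenerate in the neck, and the following barrier takes the place of uniform parabolicity there.

\begin{lemma}[Barrier Lemma]\label{lem-barrier}
Let $y:=\im(e^{-i\pi/2n}\gamma)$ and $\kappa:=2/(n\Lambda^2)$. Then $\cL(y^2)\le-\kappa$ everywhere, and $y^2\le\Lambda^2$ for $|u|\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq-flow}, $\cL w=-\cos^2\theta\,a_uw_u$. Put $q:=w_u/w$, so that $a_u=2(1-\frac1n)\,a\re q$ and $|q|^{-1}=|w|\cos\theta$. The chain rule gives
\[
\cL\gamma=\frac{\gamma}{nw}\,\cL w+\frac{n-1}{n^2}\,a\cos^2\theta\,q^2\gamma
=-\frac{n-1}{n^2}\,a\cos^2\theta\,(2q\re q-q^2)\,\gamma=-(n-1)\frac{\gamma}{|\gamma|^2}.
\]
Write $e^{-i\pi/2n}\gamma=re^{i\alpha}$ with $|n\alpha|<\pi$, and $e^{-i\pi/2n}\gamma_s=e^{i\chi}$. Since $\partial_s=\sqrt a\cos\theta\,\partial_u$,
\[
\cL(y^2)=2y\,\cL y-2y_s^2=-2\big((n-1)\sin^2\alpha+\sin^2\chi\big).
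\]
By \eqref{eq-ws}, $\theta\equiv\frac\pi2+(n-1)\alpha+\chi$ modulo $2\pi$. Hence
\[
\Lambda^{-2}\le\cos^2\theta\le\big((n-1)|\sin\alpha|+|\sin\chi|\big)^2\le n\big((n-1)\sin^2\alpha+\sin^2\chi\big),
\]
which proves the first claim.

For the second, note that $r^ne^{in\alpha}=f-iu$. If $f>0$, then $|n\alpha|<\frac\pi2$, and so $|y|^n\le r^n|\sin n\alpha|=|u|$. If $f\le0$, then $f(0,t)>0$ implies $|f|\le|u|\cot\varepsilon$, and so $|y|^n\le|w|\le\Lambda|u|$.
\end{proof}

\begin{theorem}[Convergence of the Angle]\label{thm-angle}
The angle $\theta(u,t)$ has a limit $\bt$ as $(u,t)\to(0,T)$.
\end{theorem}

\begin{proof}
Translate time so that $T=0$. Let $\theta^+$ and $\theta^-$ be the upper and lower limits of $\theta$ at $(0,0)$, and suppose that $\delta:=\theta^+-\theta^->0$. We work with the rescalings $f^\lambda$ of \eqref{eq-scaling}, for large $\lambda$. They all satisfy \eqref{eq-height}, and their angles $\theta^\lambda$ have the same upper and lower limits $\theta^\pm$.

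\emph{Step 1: At some time, the two sides of the neck have nearly the same angle.}
Let $K\ge2$. For $|u|\le1$ and $-2K\le t\le-K$, the graph of $f^\lambda$ lies in the rectangle $|u|\le1$, $|v|\le CK^{n/2}$. The function $1/a$ is integrable on the unit disc, and is at most $1/|w|$ outside it. Its integral over the rectangle is therefore at most $C\log K$. By \eqref{eq-area} and the mean value theorem, there is a time $t_\lambda\in[-2K,-K]$ with
\[
|\theta^\lambda(1,t_\lambda)-\theta^\lambda(-1,t_\lambda)|\le\frac{C\log K}{K}.
\]
Fix $K\ge4\Lambda^2/\kappa$ so large that the right side is at most $\delta/2$. Then either both numbers $\theta^\lambda(\pm1,t_\lambda)$ are at most $\theta^+-\delta/4$, or both are at least $\theta^-+\delta/4$. The reflection $u\mapsto-u$ preserves \eqref{eq-flow} and changes the sign of $\theta$. So we may assume that the first alternative holds along a sequence $\lambda\to\infty$.

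\emph{Step 2: The gap persists on both sides.}
Let $b_\lambda$ be the supremum of $\theta^\lambda$ on $[-2,2]\times[-3K,0)$. Then $b_\lambda\ge\theta^+$, and $b_\lambda\to\theta^+$ as $\lambda\to\infty$. On this set the function $p:=\tan b_\lambda-f^\lambda_u$ satisfies
\[
0\le b_\lambda-\theta^\lambda\le p\le\Lambda^2(b_\lambda-\theta^\lambda),
\]
and it solves the first equation of \eqref{eq-heat}. Where $\frac12\le|u|\le2$, estimate \eqref{eq-height} bounds the coefficient $a\cos^2\theta$ above and below by positive constants independent of $\lambda$. By Step 1, $p(\pm1,t_\lambda)\ge\delta/4$. Theorem \ref{thm-harnack}, applied on each side, now gives $\eta>0$ independent of $\lambda$ such that
\[
b_\lambda-\theta^\lambda(\pm1,t)\ge\eta\qquad\text{for }-\tfrac K2\le t<0 .
\]

\emph{Step 3: The gap enters the neck.}
On $[-1,1]\times[-\frac K2,0)$, consider the function
\[
\psi:=y^2-\Lambda^2+\kappa\big(t+\tfrac K2\big),
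\]
with $y$ and $\cL$ formed from $f^\lambda$. By Lemma \ref{lem-barrier}, $\cL\psi\le0$ and $\psi\le\kappa K/2$ throughout, and $\psi\le0$ at the initial time. The flow is smooth for $t<0$, so the maximum principle gives
\[
b_\lambda-\theta^\lambda\ge\frac{2\eta}{\kappa K}\,\psi .
\]
As $(u,t)\to(0,0)$, we have $\liminf\psi\ge\kappa K/2-\Lambda^2\ge\kappa K/4$. Hence $b_\lambda-\theta^+\ge\eta/2$, contradicting $b_\lambda\to\theta^+$.
\end{proof}

It follows that the oscillation in \eqref{eq-rho} tends to zero as $t_1,t_2\to T$. Thus
\begin{equation}\label{eq-little}
|\rho(t_2)-\rho(t_1)|=o\big(|t_2-t_1|^{1/2}\big)\quad\text{as }t_1,t_2\to T,\qquad\text{and so}\qquad \rho(t)=o\big(\sqrt{T-t}\,\big).
\end{equation}
We now control both the slope of a rescaled graph and its height at $u=0$, and these determine the blowups.

\subsection{The Type I Blowup}

Let $C_k$ be the $G$-orbit of the ray $c_{k,\bt}\subset P_z$, for $k=0,1$. By \eqref{eq-phase}, these cones are special Lagrangian of angle $\bt$ when suitably oriented.

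\begin{theorem}[Type I Blowups]\label{thm-typeI}
Let $\lambda_j\to\infty$ and $L^j_\tau:=\lambda_jL_{T+\lambda_j^{-2}\tau}$. Then for all $\tau<0$, $\varphi\in C_c(\C^n)$ and $h\in C(\R)$,
\[
\int_{L^j_\tau}h(\theta)\,\varphi\ \longrightarrow\ h(\bt)\Big(\int_{C_0}\varphi+\int_{C_1}\varphi\Big).
\]
The convergence of the flows is smooth away from the origin.
\end{theorem}

\begin{proof}
Let $f_j$, $\gamma_j$ and $\theta_j$ describe $L^j_\tau$. Theorem \ref{thm-angle} gives $\theta_j\to\bt$, and \eqref{eq-little} gives $f_j(0,\tau)\to0$, both locally uniformly. So $f_j\to u\tan\bt$. For $u\ne0$ it follows that $\gamma_j\to(u+iu\tan\bt)^{1/n}$, which parametrises $c_{0,\bt}$ for $u>0$ and $c_{1,\bt}$ for $u<0$. By Proposition \ref{prop-graph},
\[
\int_{L^j_\tau}h(\theta)\,\varphi=\int_\R\int_Nh(\theta_j)\,\varphi(\gamma_j\sigma)\,\frac{d\sigma\,du}{n\cos\theta_j}.
\]
The integrand is bounded, and it vanishes outside a fixed interval of $u$ because $|\gamma_j|^n\ge|u|$. Dominated convergence gives the stated limit. The rescaled derivative bounds of Theorem \ref{thm-curv} give smooth convergence where $u\neq0$.
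\end{proof}

\subsection{The Type II Blowup}

Let $\Sigma$ be the special Lagrangian whose profile graph is the line $v=1+u\tan\bt$. It is the $G$-orbit of $l_{B_0,\bt}\subset P_z$, where $B_0^n=\cos\bt$. Its dilations $\lambda\Sigma$ correspond to the lines $v=\lambda^n+u\tan\bt$. Letting $\lambda\to0$ in the calculation just made shows that its asymptotic cone is $C_0\cup C_1$.

By \eqref{eq-curv}, applied to the static flow, $|A|\le C/|x|$ on $\Sigma$. So $|A|$ attains a maximum $m$ on $\Sigma$. This maximum is positive: at a point $x$ nearest the origin, $x$ is normal to $\Sigma$, and $\langle A(V,V),x\rangle=-1$ for each unit vector $V$ tangent to the orbit.

\begin{theorem}[Type II Blowups]\label{thm-typeII}
Let $t_j\to T$ be any sequence, and put $\rho_j:=\rho(t_j)$. Then the flows $\rho_j^{-1}L_{t_j+\rho_j^2\tau}$ converge smoothly, on compact subsets of $\C^n\times\R$, to the static flow $\Sigma$. The singularity is Type II, and every Type II blowup is a translate of $m\Sigma$.
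\end{theorem}

\begin{proof}
By \eqref{eq-little}, the time intervals of these flows exhaust $\R$, and their profile graphs satisfy $f_j(0,\tau)\to1$ locally uniformly. By Theorem \ref{thm-angle}, their slopes tend to $\tan\bt$ locally uniformly. So $f_j\to1+u\tan\bt$. This line avoids the origin, so Theorem \ref{thm-curv} makes the convergence smooth.

On $\rho_j^{-1}L_{t_j}$, estimate \eqref{eq-curv} reads $|A|\le C/|x|+o(1)$. Thus for large $j$ the curvature is less than $m/2$ outside a fixed ball, while inside the ball it converges to that of $\Sigma$. So $|A|$ attains a maximum $A_j$ on $L_{t_j}$, and for any point $x_j$ at which it does so,
\[
\rho_jA_j\to m\qquad\text{and}\qquad |x_j|/\rho_j\ \text{ is bounded}.
\]
The first fact and \eqref{eq-little} give $(T-t_j)A_j^2\to\infty$, so the singularity is Type II. By the second, $A_jx_j\to x_\infty$ along a subsequence of any given subsequence. Along it, $A_j(L_{t_j+A_j^{-2}\tau}-x_j)$ converges smoothly to $m\Sigma-x_\infty$.
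\end{proof}

Theorem \ref{thm-main} now follows from Corollary \ref{cor-location} and Theorems \ref{thm-typeI} and \ref{thm-typeII}, with $B=mB_0$.

\section{Examples}\label{sec-ex}

We end by comparing the count of rays in Theorem \ref{thm-main} with multiplicity in $\C^n$. Suppose that $\gamma(u_1,t)\sigma_1=\gamma(u_2,t)\sigma_2$ with $u_1\ne u_2$. Then $\xi:=\gamma(u_1,t)/\gamma(u_2,t)$ satisfies $\xi N=N$, so $\xi^n=\pm1$ by \eqref{eq-phase}. Since $w(u_1,t)\neq w(u_2,t)$, we have $\xi^n=-1$, and our choice of branch gives $\xi=e^{\pm i\pi/n}$.

Consequently, if $e^{i\pi/n}N\ne N$, then $L_t$ is embedded and its volume measure is Hausdorff measure. The cones $C_0$ and $C_1=e^{i\pi/n}C_0$ are then disjoint away from the origin, and the Type I blowup has multiplicity one.

\begin{example}
For $G=\SO(n)$ we may take $N=S^{n-1}\subset\R^n$. The Type I blowup is a pair of transverse planes and the Type II blowup is a Lawlor neck, as in \cite{Wood}.
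\end{example}

\begin{example}
The equality $e^{i\pi/n}N=N$ can occur. Let $p,q\ge3$ be coprime, with $n=p+q$. As in \cite[\S7.3]{MW}, let $S^1\times\SO(p)\times\SO(q)$ act on $\C^p\oplus\C^q$, the circle having weights $(q,-p)$. Up to a unit scalar, $N$ is the orbit of $z=(\sqrt{p/n}\,e_1,\sqrt{q/n}\,e_1)$.

Choose $k$ with $kq\equiv1$ modulo $n$. The element $e^{i\pi k/n}\in S^1$ multiplies each component of $z$ by $\pm e^{i\pi/n}$, and the signs can be removed by $\SO(p)\times\SO(q)$. Hence $C_0=C_1$, and a Type I blowup is this cone with multiplicity two. For such actions, the unit-density assertion of \cite[\S6.3]{MW} should be read as counting each ray once, as in Theorem \ref{thm-typeI}.
\end{example}

\end{document}
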